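\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Regular graphs with most automorphisms, in every valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $G$ is a connected simple $d$-regular graph with $n$ vertices, and $D=d-1$. The \emph{genus} of a connected graph means its cycle rank; for $G$ this is $g=\frac12(d-2)n+1$. We write $a_d(n)$ for the largest possible value of $|\Aut G|$, and $k!!$ for $k(k-2)(k-4)\cdots$.

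Wormald \cite{W} gave a bound for $a_d(n)$ in 1979. For cubic graphs it reads $a_3(n)\le \frac32n\,2^{n/2}$. Van Opstall and Veliche \cite{OV} then determined $a_3(n)$. For $n\ge16$ it is at most $\frac32\,2^{n/2}$, with equality infinitely often, and the shortfall for other $n$ is governed by the binary digits of $g$. In higher valency, the best estimate we know comes from fixing vertices along a spanning tree, as in Krasikov, Lev and Thatte \cite{KLT}. It gives $a_d(n)\le dn\,(D!)^{(n-2)/D}$. This has the correct exponential rate only for $d=3$, as we shall see, and the true rate does not seem to have been known for any $d\ge4$.

We find the rate, the best constant and the extremal graphs for all $d\geq 4$. Put
\[
\begin{array}{lll}
\rho=(D!)^{1/D}\,\big((d-2)!!\big)^{-(d-2)/D^3}, & c_d=d\,(\rho/D!)^{2/(d-2)} & (d\text{ odd}),\\[4pt]
\rho=\big((D!)^{D-1-1/D}\,(d-2)!!\big)^{1/(D^2-2)}, & c_d=2d\,(D!)^{2+1/D}\rho^{-2d-2} & (d\text{ even}).
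\end{array}
\]
For odd $d$, let $l(n)$ be the sum of the digits of $2g$ in base $D$. For even $d$, let $n_0=D^2$ and $n_{i+1}=\binom D2n_i+D$, and let $l(n)$ be the least number of terms needed to write $n$ as a sum of numbers from $\{1,n_0,n_1,\dots\}$. In both cases $l(n)=O(\log n)$.

\begin{thm}[Main Theorem]
Let $d\ge4$.
\begin{enumerate}
\item Every $G$ satisfies $|\Aut G|\le dn\,(D!)^2\rho^{\,n-2d}$. Equality holds for $K_{d,d}$.
\item If $G$ is not $3$-edge-connected, or if $n$ is sufficiently large in terms of $d$, then
\[
|\Aut G|\le c_d\,\rho^{\,n}.
\]
Equality holds exactly for the graphs $G_0,G_1,G_2,\dots$ of Definition \ref{cand}.
\item There is a constant $C=C(d)$ such that, for all sufficiently large $n$ with $dn$ even,
\[
\rho^{\,n}e^{-C\,l(n)}\le a_d(n)\le C\rho^{\,n}e^{-l(n)/C}.
\]
In particular $a_d(n)^{1/n}\to\rho$, and $a_d(n)$ is within a polynomial factor of $\rho^{\,n}$.
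\end{enumerate}
\end{thm}

For $d=4,5,6$ one has $\rho\approx1.69,\ 2.10,\ 2.41$. For $d=3$ the formulas give $\rho=\sqrt2$ and $c_3=\frac32$, so the inequalities in (1) and (2) become the two cubic bounds above. We also show that every graph whose group comes close to the bound is built from the same pieces as the $G_i$ (Theorem B). Two things are not determined here: the exact value of $a_d(n)$ for each $n$, and the finite list of exceptions to the inequality in (2), which includes $K_{d+1}$ and $K_{d,d}$.

From \cite{OV} we take the idea of hanging small symmetric ``appendages'' on a tree-like frame, and of running the induction on groups that preserve a point of attachment. Two features are new when $d\ge4$. A tree now has more symmetry per vertex than any regular graph of large order, so the rate depends on how cheaply the tree can be closed up. Also, a graph of even valency has no bridges, so the frame must be built from cuts of two edges.

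The main step is Section \ref{sec:elim}, which shows that $3$-edge-connected graphs have a strictly smaller rate. There we fix the vertices one orbit at a time and keep account of the edges leaving the fixed set; the bookkeeping is in the spirit of that used by Kleitman and West \cite{KW} for spanning trees. The only obstacle turns out to be a large set of twin vertices. We then cut an arbitrary graph along its cuts of one or two edges and use induction.

Logarithms are natural, and implied constants depend only on $d$. For a set $X$ of vertices, $\partial X$ is the number of edges with exactly one end in $X$, counted with multiplicity.

\section{Technicalities}

From now on $d\ge4$ and $h=\lfloor D/2\rfloor$. A positive integer is \emph{small} if it is at most $\lceil d/2\rceil$. Otherwise it is \emph{large}, and then it is at least $d/2+1$.

\begin{defn}
Put $\tau=\frac1D\log D!$ and $\nu=\frac1h\log(2^hh!)$. Let
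\[
\eps=\frac{\tau-\nu/2}{D^2}\quad(d\text{ odd}),\qquad \eps=\frac{\tau-\nu/2}{D^2-2}\quad(d\text{ even}),
\]
and define
\[
\lambda=\tau-(d-2)\eps,\qquad \eta=D(d-2)\eps,\qquad \theta(k)=2D(D-k)\eps,
\]
\[
\varphi(k)=\log k!-k\tau,\qquad \psi(m)=\log(2^mm!)-m\nu .
\]
\end{defn}

Then $\lambda=\log\rho$, $\log D!=D\lambda+\eta$, and
\begin{equation}\label{basic}
\log k!-k\lambda=\varphi(k)+k(d-2)\eps .
\end{equation}
The function $\varphi$ is strictly convex and vanishes at $0$ and $D$. The function $\psi$ is strictly convex and vanishes at $0$ and $h$. Here are rounded values for small $d$.
\[
\begin{array}{c|ccccccc}
d&4&5&6&7&8&9&10\\ \hline
\tau&.5973&.7945&.9575&1.0965&1.2179&1.3256&1.4224\\
\nu&.6931&1.0397&1.0397&1.2904&1.2904&1.4877&1.4877\\
\eps&.03581&.01717&.01903&.01254&.01218&.00909&.00859\\
\eta&.2149&.2060&.3806&.3761&.5118&.5090&.6185\\
\lambda&.5256&.7430&.8814&1.0339&1.1448&1.2619&1.3537
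\end{array}
\]

\begin{lem}\label{num}
\
\begin{itemize}
\item[(a)] $\tau\le\log(d/2)$, $\nu\le\log(h+1)$ and $\eps>0$.
\item[(b)] If $d\ge5$, then $2D^2\eps<\tau$. If $d=4$, then $16\eps<\tau$ and $\varphi(2)<-12\eps$.
\item[(c)] $2D\eps<0.22$, and $2D\eps<0.152$ if $d$ is odd.
\item[(d)] $\lambda>2\eta$, and $\lambda>2\eta+d\eps$ if $d\ge5$. Also $\varphi(k)\le-\theta(k)$ for $1\le k\le D$.
\item[(e)] Let $k$ be small. Then $\varphi(k)<-2D^2\eps$ if $d\ge5$, and $\varphi(k)\le-\tau$ if $d\ge6$.
\item[(f)] $\varphi(k)<-\frac12$ for $1\le k\le d-2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first two are the inequality of the means. For $d\ge5$, the third follows from $2^hh!<(2h)!$ and $\varphi(2h)\le0$.

(b) For odd $d$ the claim is $\nu>\tau$, that is, $(D!!)^2>D!$. For even $d\le10$ use the table. For even $d\ge12$ the claim is $\nu>\tau(1+2/D^2)$. Since
\[
\big(D!!/(d-2)!!\big)^2=D\prod_{i=1}^h\Big(1-\frac1{4i^2}\Big)\le\frac34D,
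\]
we have $(D-1)\nu\ge D\tau-\frac12\log\frac34D$. It is therefore enough that $(1-2/D)\tau\ge\frac12\log\frac34D$. This follows from $\tau\ge\log D-1$ and $D\ge11$.

(c) Use the table for $d\le10$. Beyond that, $2D\eps<(\log D!)/D^2\le(\log10!)/100$.

(d) We have $\lambda-2\eta=\tau-2D^2\eps+d\eps$, so (b) applies. The convex function $\varphi+\theta$ vanishes at $D$ and equals $2\eta-\tau<0$ at $1$.

(e) Since $\varphi(1)=-\tau$, convexity leaves only $k=\lceil d/2\rceil$. For $d=5,6$ use the table. For $d\ge7$ we have $k\ge4$, so $k!^2\le(2k-2)!$. Hence $\log k!\le(k-1)\tau$.

(f) At the endpoints, $\varphi(1)=-\tau$ and $\varphi(d-2)=\tau-\log D$. Use the table for $d\le5$ and (a) for $d\ge6$.
\end{proof}

The next three constants will be the costs of the three types of appendage:
\[
\alpha=\lambda+D\eps,\qquad
\beta=\begin{cases}\lambda+d\eps&(d\text{ odd}),\\ \lambda-(d-2)\eps&(d\text{ even}),\end{cases}\qquad
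\gamma=2\lambda-2\eta .
\]
Thus $\gamma=2\tau-2(D^2-1)\eps$, which is $\nu+2\eps$ for odd $d$ and $\nu-2\eps$ for even $d$. Lemma \ref{num}(b) gives $\beta<\gamma$. Moreover
\[
\log c_d=\log d-2\alpha\quad(d\text{ odd}),\qquad \log c_d=\log2d-\beta-\gamma\quad(d\text{ even}).
\]
Put $f(t)=\log t!-t\beta$ and
\[
\chi(s,m)=\log(s!\,2^mm!)-s\alpha-m\gamma=\varphi(s)+\psi(m)-s\eps+(-1)^d\,2m\eps .
\]
For even $d$ we only allow $s=0$. Let $\kappa=\frac14$ for odd $d$ and $\kappa=\frac1{10}$ for even $d$.

\begin{lem}\label{wts}
\
\begin{itemize}
\item[(a)] If $1\le s+2m\le d-3$, then $\chi(s,m)+(2D-s-2m)\eps<-\kappa$.
\item[(b)] If $s+2m\le D$, then $\chi(s,m)\le0$, except that $\chi(0,h)=(d-2)\eps$ for even $d$.
\item[(c)] If $t$ is small, then $f(t)<-\frac15$, and $f(t)<-\frac12$ for odd $d$.
\item[(d)] If $t\le d-2$ is large, then $f(t)-\lambda+\log2<-\kappa$.
\item[(e)] Let $1\le t\le D$. For odd $d$, $f(t)<0$. For even $d$, $f(t)\le2\eta$, with equality exactly for $t=D$.
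\end{itemize}
\end{lem}

\begin{proof}
For $1\le m<h$, convexity gives $\psi(m)\le\max(\log2-\nu,\ \nu-\log2h)$. This is below $-0.346$ for $h=2$, and at most $\log\frac23<-0.405$ for $h\ge3$. The expression in (a) equals $\psi(m)+2D\eps$ for even $d$, and $\varphi(s)+\psi(m)+2(D-s-2m)\eps$ for odd $d$. So (a) follows from Lemma \ref{num}(c),(f), except when $d=5$, $s=0$, $m=1$, where the value is below $-0.27$. Part (b) follows from (a) and the formula for $\chi$.

For odd $d$ we have $f(t)<\varphi(t)$ and $\lambda>\log2$, which gives (c), (d) and (e). Let $d$ be even, so that $f(t)=\varphi(t)+2(d-2)t\eps$. For $d=4$, (c) follows from the table. For $d\ge6$ and small $t$, we have $f(t)\le-\tau+d(d-2)\eps<-\tau/2$. On large integers $f$ is increasing, since $\beta<\log(d/2)$, and $f(D)=2\eta$. This gives (e). It also bounds the expression in (d) by $2\eta-\log(D/2)$. For $d=6,8,10$ this is below $-\frac1{10}$ by the table. For $d\ge12$ it is below $\tau-\log(D/2)$, which decreases with $D$ and is below $-0.11$ at $D=11$.
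\end{proof}

We need a little room to spare. Choose $\eps'>\eps$, and form $\lambda',\eta',\theta'$ from it in the same way as $\lambda,\eta,\theta$ were formed from $\eps$. Take $\eps'$ so close to $\eps$ that Lemma \ref{num} holds for the primed quantities, and Lemma \ref{wts}(a) holds with $(2D-s-2m)\eps'$ as its second term. Put $\zeta=\lambda-\lambda'>0$.

\section{Eliminating three-edge-connected graphs}\label{sec:elim}

In this section $M$ is a finite loopless multigraph with vertex set $V$ and all degrees at most $d$. We are given a set $R$ of one or two \emph{roots}, each of degree less than $d$, and we assume that
\begin{equation}\label{three}
\partial X\ge3\quad\text{for every nonempty }X\subseteq V\setminus R .
\end{equation}
Let $\Gamma$ be the group of permutations of $V$ that preserve edge multiplicities and fix each root. We write $\Gamma_S$ for the pointwise stabilizer of a set $S$.

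Two vertices are \emph{twins} if transposing them preserves all multiplicities. This is an equivalence relation. A vertex $x\notin R$ is \emph{charged} if it has degree less than $d$ and its twin class is large. Its \emph{charge} is $(d-2+\deg x)\eps'$, and $P(X)$ is the total charge in $X$. Counting degrees shows that a charged vertex lies on no multiple edge. Define
\[
E=\log|\Gamma|-\lambda\,|V\setminus R|-P(V).
\]
Let $K$ denote $K_{d,d}$ with one edge deleted.

\begin{prop}\label{core}
\
\begin{itemize}
\item[(a)] $E\le2\eta$, with equality only if $M\cong K$.
\item[(b)] $E\le0$ if there is one root, or if one of the two roots has degree at most $1$.
\item[(c)] Let $d$ be odd, and let there be one root, of degree $q\ge1$. Then $E<-D\eps$, and $E<-d\eps$ if $q<D$.
\item[(d)] $E\le2\eta-\zeta\,(|V|-4d)$.
\end{itemize}
\end{prop}

Call a twin class \emph{full} if it is large and its vertices have degree $d$. A full class $T$ contains no root, so some edge leaves it. Counting degrees then shows that it meets no multiple edge, so it is a clique or an independent set. Let $N(T)$ be the set of vertices with a neighbour in $T$; this includes $T$ if $T$ is a clique. For distinct full classes $T$ and $T'$, the sets $N(T)$ and $N(T')$ are disjoint, since a common vertex would have degree at least $|T|+|T'|-1>d$. So there are three kinds of full class.
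\begin{itemize}
\item $T$ is a clique. We call $N(T)$ a \emph{cluster}. It has $d+1$ vertices.
\item $T$ is independent and adjacent to another full class $T'$. Then $T'$ is independent and unique. We call $N(T)\cup N(T')$ a \emph{cluster}. It has $2d$ vertices.
\item $T$ is independent and adjacent to no full class. We call $T$ \emph{lone}.
\end{itemize}
The clusters, the lone classes and the neighbourhoods of lone classes are pairwise disjoint.

Let $w(C)$ be the order of the group induced on a cluster $C$ by its stabilizer. For the first kind of cluster, put $u=d+1-|T|\le d/2$. Then
\begin{equation}\label{cl1}
\partial C\le u(u-1),\qquad w(C)\le u!\,(d+1-u)! .
\end{equation}
For the second kind, put $u=d-|T|$ and $u'=d-|T'|$, both at most $d/2-1$. Then
\begin{equation}\label{cl2}
\partial C\le2uu',\qquad w(C)\le u!\,(d-u)!\,u'!\,(d-u')!,
\end{equation}
with an extra factor $2$ in the last bound if $T$ and $T'$ can be exchanged.

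\begin{lem}\label{cluster}
If a cluster $C$ contains no root, then $d\ge6$ and
\[
\log w(C)-\lambda'|C|+\eps'\partial C\le-\tau .
\]
\end{lem}

\begin{proof}
By \eqref{three}, $u\ge3$ in the first case and $uu'\ge2$ in the second. Either way $d\ge6$. Lemma \ref{num}(b) gives $2\eta'-2\lambda'<-\tau$, so it is enough to bound the left side by $2\eta'-2\lambda'$.

In the first case $w(C)\le6D!/D$ and $\eps'\partial C\le0.3\eta'$. The left side is at most $1.3\eta'-2\lambda'+\log(6/D)$, and $\log(6/D)\le0.7\eta'$; for $d=6$ see the table.

In the second case $w(C)\le2(D!)^2/D$, also when the classes can be exchanged, since then $u=u'\ge2$. Further, $\eps'\partial C\le\eta'/2<\tau/4\le\log(D/2)$. The claim follows.
\end{proof}

\begin{defn}
A set $S\supseteq R$ is \emph{admissible} if
\begin{itemize}
\item each vertex of $S$ sends at most $D$ edges out of $S$;
\item $S$ contains every cluster that it meets;
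\item $S$ contains every lone class $T$ for which it meets $T\cup N(T)$.
\end{itemize}
For any $S\supseteq R$ put
\[
F(S)=\log|\Gamma_S|-\lambda'|V\setminus S|+\eps'\partial S-P(V\setminus S).
\]
\end{defn}

\begin{lem}\label{key}
If $S$ is admissible, then $F(S)\le0$. If moreover $d\ge5$ and some vertex of $S$ sends exactly $r\ge1$ edges out of $S$, then $F(S)\le-\theta'(r)$.
\end{lem}

\begin{proof}
Only primed quantities occur in this proof, so we drop the primes. Suppose first that $d\ge5$. We use induction on $|V\setminus S|$, starting from $F(V)=0$.

If $S\ne V$, some edge leaves $S$ by \eqref{three}. Let $O$ be any orbit of $\Gamma_S$ outside $S$ and adjacent to $S$, and put $k=|O|$. A vertex of $S$ adjacent to one point of $O$ is adjacent to all of them, so $k\le D$. Since $\theta$ is decreasing and $\theta(D)=0$, it suffices to show
\begin{equation}\label{star}
F(S)\le-\theta(k).
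\end{equation}
By Lemma \ref{num}(d), this holds if $F(S)\le\varphi(k)$.

Let each vertex of $O$ send $r$ edges out of $S\cup O$. Adding $O$ to $S$ lowers $\partial S$ by at most $k(d-2r)$. So \eqref{basic} gives
\begin{equation}\label{step}
F(S)-F(S\cup O)\le\varphi(k)+2k(D-r)\eps-\log I,
\end{equation}
where $I$ is the index in the symmetric group of the group induced on $O$.

\medskip
\textbf{Case 1: $O$ meets a cluster.} Let $S'$ be the union of $S$ and the $m\le k$ clusters that meet $O$. It is admissible. By Lemma \ref{cluster} and induction,
\[
F(S)\le F(S')+\log m!-m\tau\le\varphi(m)\le-\theta(k).
\]

In the remaining cases $O$ meets no cluster. It meets no lone class either, because $S$ is admissible.

\medskip
\textbf{Case 2: $O$ is adjacent to no lone class outside $S$.} Then $S'=S\cup O$ is admissible. If the vertices of $O$ are charged, then \eqref{basic} and the definition of the charge give $F(S)-F(S')\le\varphi(k)$. Assume they are not charged. Then no vertex of $O$ lies in a large twin class.

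If $r\ge1$, induction gives $F(S')\le-2D(D-r)\eps$, and \eqref{step} gives $F(S)\le\varphi(k)$.

If $r=0$, then by \eqref{step} we need $\varphi(k)-\log I\le-2D^2\eps$. For small $k$ this is Lemma \ref{num}(e). For large $k$, the group is not doubly transitive on $O$, since otherwise $O$ would consist of twins. A point stabilizer then has order at most $(k-2)!$ on $O$, so $I\ge k-1\ge d/2$. Hence $\log I\ge\tau>2D^2\eps$.

\medskip
\textbf{Case 3: $O$ is adjacent to lone classes $T_1,\dots,T_m$ outside $S$.} These have a common size $a\le r\le D$. The sets $N(T_i)$ miss $S$, and they divide $O$ into $m$ blocks of a common size $b$. Therefore
\[
I\ge\frac{(mb)!}{m!\,b!^m}=\prod_{i=2}^m\binom{ib-1}{b-1}\ge2^{(m-1)(b-1)} .
\]
The set $S'=S\cup O\cup T_1\cup\dots\cup T_m$ is admissible. Each vertex of $T_i$ sends $d-b\ge1$ edges out of $S'$. The computation \eqref{step}, applied to $O$ and then to each $T_i$, gives
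\[
F(S)-F(S')\le\varphi(k)+2k(D-a)\eps-\log I+m\big(\varphi(a)+2a(b-1)\eps\big).
\]
Here $2k(D-a)\eps\le\theta(a)\le-\varphi(a)$, and induction gives $F(S')\le-2D(b-1)\eps$. So
\[
F(S)\le\varphi(k)+(m-1)(b-1)(2D\eps-\log2)\le\varphi(k).
\]
This finishes the proof for $d\ge5$.

\medskip
\textbf{The case $d=4$.} Here Lemma \ref{num}(e) is not available. Call $O$ \emph{dead} if $r=0$ and $k\le2$. We prove by induction that $F(S)\le0$, and that \eqref{star} holds whenever $O$ is not dead.

If $O$ is dead, then $S\cup O$ is admissible. By \eqref{step} and Lemma \ref{num}(b), $F(S)-F(S\cup O)$ is negative, and is below $-10\eps$ if $k=1$. It remains to revisit the two places where more than $F(S')\le0$ was used.

The first is Case 2 with $r=1$ or $2$. The argument stands unless every $\Gamma_{S'}$-orbit outside $S'$ and adjacent to $O$ is dead. Assume this.
\begin{itemize}
\item If $k=1$, then $F(S)\le-\tau+4\eps<-12\eps=-\theta(1)$.
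\item If $k=2$, then $F(S)<-8\eps$ for $r=2$, and $F(S)<-4\eps+F(S')<-14\eps$ for $r=1$. Both are below $-\theta(2)=-6\eps$.
\item Let $k=3$. The vertices of $O$ are not twins, so some $z\notin S'$ is not joined equally to all three. Take an element of $\Gamma_S$ inducing a $3$-cycle on $O$. Its powers move $z$ into three distinct dead orbits of $\Gamma_{S'}$, all of one size. Suppose that size is $2$. The six vertices lie in one $\Gamma_S$-orbit, so none is adjacent to $S$. They receive at most six edges from $O$, so one of the pairs violates \eqref{three}. Hence the size is $1$. Then $F(S')<-30\eps$, and $F(S)\le F(S')+12\eps<0$.
\end{itemize}

The second is Case 3 with $b\ge2$, where $m=1$ and $a=3$. If $b=2$, then $F(S)\le\varphi(2)+6\eps<-\theta(2)$. If $b=3$, then $O$ consists of twins of degree $4$, which is impossible since $T_1$ is lone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
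Let $S$ consist of $R$, the clusters meeting $R$, and the lone classes adjacent to $R$. It is admissible and $|S|\le4d$. Lemma \ref{key} gives
\begin{equation}\label{start}
E\le\big(\log|\Gamma:\Gamma_S|-\lambda|S\setminus R|\big)-\eps\,\partial S-\zeta|V\setminus S| .
\end{equation}
A lone class of size $a$ contributes at most $\varphi(a)+a(d-2)\eps\le\eta$ to the bracket. It also contributes at least $a(d-2)$ to $\partial S$, so its net contribution is not positive.

Consider a cluster containing $j\ge1$ roots. Roots have degree less than $d$, so $u\ge2$ in \eqref{cl1} and $u,u'\ge1$ in \eqref{cl2}. In the latter case $\Gamma$ cannot exchange the two classes. Thus $w(C)\le D!$ or $w(C)\le(D!)^2$ respectively, and the cluster contributes at most $2\eta-(2-j)\lambda$. This is negative for $j=1$. For $j=2$, equality requires $u=u'=1$ in \eqref{cl2}, and then $M\cong K$. Parts (a), (b) and (d) follow.

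For (c), if the root lies in a cluster, then $E\le2\eta-\lambda<-d\eps$. If $S=R$, the second statement of Lemma \ref{key} gives $E<-q\eps-\theta(q)$. If $S$ consists of the root and a lone class of size $a\le q$, then $\partial S=q+a(d-2)$, and \eqref{start} gives $E<\varphi(a)-q\eps\le-q\eps-\theta(q)$. Finally, $q\eps+\theta(q)$ equals $D\eps$ for $q=D$ and exceeds $d\eps$ for $q<D$.
\end{proof}

If $G$ is $3$-edge-connected, delete an edge and take its ends as roots. No vertex is charged, and an ordered edge has at most $dn$ images. So (d) gives
\begin{equation}\label{threeconn}
\log|\Aut G|\le(\lambda-\zeta)n+\log n+O(1).
\end{equation}
Large $3$-edge-connected graphs therefore fall short of the Main Theorem's bound by an exponential factor.

\section{The candidate graphs}

An \emph{appendage} is a connected simple graph in which every vertex has degree $d$, apart from one or two \emph{ends}, as follows.
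\[
\begin{array}{lll}
\text{type}&\text{ends}&\text{cost}\\ \hline
\text{I}&\text{one, of degree }d-1&\alpha\\
\text{II}&\text{one, of degree }d-2&\beta\\
\text{III}&\text{two, of degree }d-1&\gamma
\end{array}
\]
By parity, type I occurs only for odd $d$. For an appendage $W$, the group $\Aut W$ is understood to fix each end. For an appendage or a regular graph $W$, put
\[
v(W)=\log|\Aut W|-\lambda|W|,
\]
where $|W|$ is the number of vertices. For instance, $K$ has type III and $v(K)=-\gamma$.

\begin{defn}\label{cand}
Let $B_0=K$.
\begin{itemize}
\item Let $d$ be odd. Form $A_0$ by joining a new vertex to both ends of each of $h$ copies of $K$. Form $A_{i+1}$ by joining a new vertex to the ends of $D$ copies of $A_i$. Form $G_i$ by joining a new vertex to the ends of $d$ copies of $A_i$.
\item Let $d$ be even. Form $A_i$ by joining a new vertex to both ends of each of $h$ copies of $B_i$. Form $B_{i+1}$ by joining each of two new vertices to the ends of the same $D$ copies of $A_i$. Form $G_i$ in the same way from $d$ copies of $A_i$.
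\end{itemize}
The $A_i$ and $B_i$ are the \emph{standard} appendages.
\end{defn}

For odd $d$, $A_i$ has type I, with $(D^{i+3}-1)/(d-2)$ vertices and genus $\frac12D^{i+3}$. For even $d$, $A_i$ has type II and $n_i$ vertices. Each $B_i$ has type III and has a symmetry exchanging its ends. Each $G_i$ is connected, simple and $d$-regular, and has a cut of at most two edges.

\begin{lem}\label{values}
For a standard appendage, $v$ is at least minus its cost. Also $v(G_i)\ge\log c_d$.
\end{lem}

\begin{proof}
Count the automorphisms that permute the copies, reverse them where possible, and act inside them. By induction, the claims reduce to the following identities. For odd $d$,
\[
\chi(0,h)-\lambda=\chi(D,0)-\lambda=-\alpha,\qquad \chi(d,0)-\lambda=\log d-2\alpha .
\]
For even $d$,
\[
\chi(0,h)-\lambda=-\beta,\qquad f(D)-2\lambda=-\gamma,\qquad \log2+f(d)-2\lambda=\log2d-\beta-\gamma .\qedhere
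\]
\end{proof}

\begin{exa}
For $d=4$, the appendage $A_0$ is $K_{4,4}$ with one edge subdivided. The graph $G_0$ has $38$ vertices and $48\cdot72^4$ automorphisms. For $d=5$, the graph $G_0$ has $106$ vertices and $120\,(8\cdot24^4)^5$ automorphisms. For $d=3$ the recipe would give the pinched $K_{3,3}$ of \cite{OV} as $A_0$.
\end{exa}

\section{Reduction to the core}

The statement that carries the induction is the following.

\begin{thma}
For every appendage $W$, the value $v(W)$ is at most minus its cost. Equality holds exactly for the standard appendages.
\end{thma}

We first cut a graph into a core and smaller appendages.

\begin{lem}\label{tripod}
Let $Z$ be a nonempty set of vertices of a connected graph $W$. Suppose that every vertex outside $Z$ lies in a set $X$ with $X\cap Z=\emptyset$ and $\partial X\le2$. Then every component of $W-Z$ sends one or two edges to $Z$.
\end{lem}

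\begin{proof}
If a component sent three edges, a spanning tree of it would contain a vertex with three edge-disjoint paths to $Z$. That vertex could lie in no such $X$.
\end{proof}

We use this in two settings, and in both we call $Z$ the \emph{core}.
\begin{itemize}
\item $W$ is an appendage, and $Z$ is the complement of the union of all sets $X$ that contain no end and have $\partial X\le2$.
\item $W=G$, and $Z$ is a \emph{$3$-class} invariant under $\Aut G$. Here two vertices are in the same $3$-class if no set of at most two edges separates them. In this setting there are no ends.
\end{itemize}
In both settings $Z$ is invariant and the components of $W-Z$ are appendages. For the rest of this section, assume the inequality of Theorem A for these components.

A component with one edge to $Z$ is a \emph{branch}. A component with two edges to the same vertex is a \emph{loop}; it has type III because $W$ is simple. A component with edges to two different vertices is a \emph{link}. Let $s_y$ and $m_y$ be the numbers of branches and loops at $y\in Z$, and call $y$ \emph{decorated} if they are not both zero. If $t\geq 1$ links join the same pair of vertices, they form a \emph{bundle} of size $t$.

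Let $\Gamma^Z$ be the group induced on $Z$. The kernel of this action can only permute components with the same attachments, reverse loops, and act inside components. Since $\beta<\gamma$,
\begin{equation}\label{decomp}
v(W)\le\log|\Gamma^Z|-\lambda|Z|+\sum_{y\in Z}\chi(s_y,m_y)+\sum_{\text{bundles}}f(t).
\end{equation}

Let $M_0$ be the multigraph on $Z$ obtained by deleting the branches and loops and replacing each link by an edge. Every nonempty proper subset of $Z$ containing no end has at least three boundary edges in $M_0$. Otherwise, adding to it the components adjacent to it would contradict the definition of $Z$. It follows that
\begin{itemize}
\item $s_y+2m_y\le d-3$, unless $y$ is an end or $|Z|=1$;
\item a bundle has size at most $d-2$, unless it meets an end or $|Z|=2$.
\end{itemize}

No vertex meets two large bundles. Let $M$ be obtained from $M_0$ by identifying the two vertices of each large bundle and discarding the edges between them. Such a \emph{merged} vertex has degree at most $d-2$. Let $\bar\Gamma$ be the group induced on the vertices of $M$. Assign \emph{weights} as follows.
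\[
\begin{array}{l|ll}
&\text{meeting no end}&\text{meeting an end}\\ \hline
\text{decorated vertex}&\chi(s,m)+(2D-s-2m)\eps'&\chi(s,m)\\
\text{small bundle}&f(t)&f(t)\\
\text{large bundle}&f(t)-\lambda+\log2&f(t)-\lambda
\end{array}
\]
Let $\Sigma$ be the sum of all the weights.

\begin{prop}\label{reduction}
If $W$ is an appendage, let $R$ be the set of images of its ends in $M$. If $W=G$, let $R$ consist of one vertex of $M$ of degree less than $d$. Then Proposition \ref{core} applies to $M$ and $R$, and
\[
v(W)\le\log|\bar\Gamma:\bar\Gamma_R|-\lambda|R|+E+\Sigma .
\]
\end{prop}

\begin{proof}
Condition \eqref{three} was checked above. Call a merged vertex \emph{reversible} if its two halves are exchanged by an element of the kernel of $\Gamma^Z\to\bar\Gamma$. This kernel has order at most $2^j$, where $j$ is the number of reversible vertices. In view of \eqref{decomp}, we need only show that the extra terms in the first column of weights cover $j\log2$ and all the charges.

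A charged vertex that is not merged is decorated and is not an end. Its charge is $(2D-s-2m)\eps'$. A merged vertex containing an end is neither charged nor reversible. For any other merged vertex, the charge is less than $\log2$, so it is enough to see that the vertex cannot be both charged and reversible. If it is reversible, all multiplicities at it are even. But a charged vertex has positive degree and lies on no multiple edge.
\end{proof}

\section{Proof of the Main Theorem}

We prove Theorem A first, and then pass from appendages to regular graphs. Part (3) of the Main Theorem will follow from a stability statement.

\begin{thmb}
Let $\Delta\ge1$ and $|\Aut G|\ge\rho^{\,n}e^{-\Delta}$. Then $G$ consists of $O(\Delta)$ disjoint copies of graphs $A_i$, each attached only at its end, and $O(\Delta)$ further vertices.
\end{thmb}

\subsection{Appendages}

\begin{proof}[Proof of Theorem A]
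Use induction on $|W|$. Proposition \ref{reduction} gives
\[
v(W)\le-\lambda|R|+E+\Sigma .
\]
By Lemma \ref{wts} and $\lambda>2\eta$, every bundle has negative weight. No decorated vertex has positive weight, except an end with $h$ loops when $d$ is even. That weight is $(d-2)\eps$.

\medskip
\textbf{Case 1: $d$ is odd and $W$ has type I or II}, with end $y$. If $y$ meets a large bundle, then Proposition \ref{core}(b) and Lemma \ref{wts}(e) give $v(W)<-2\lambda<-\beta<-\alpha$. If it does not, and $Z\ne\{y\}$, then $y$ has positive degree in $M$. Proposition \ref{core}(c) then gives the required inequality strictly.

Let $Z=\{y\}$, so that $v(W)\le\chi(s_y,m_y)-\lambda$. In type II, $s_y$ is odd and at most $d-2$, so $\chi<-\frac12<-d\eps$ and $v(W)<-\beta$. In type I the bound is $\varphi(s_y)+\psi(m_y)-\alpha\le-\alpha$. Equality requires $D$ branches or $h$ loops.

\medskip
\textbf{Case 2: $d$ is even and $W$ has type II.} By Proposition \ref{core}(b), $v(W)\le-\lambda+(d-2)\eps=-\beta$. Equality requires $h$ loops at the end.

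\medskip
\textbf{Case 3: $W$ has type III.} If a large bundle joins the ends, then $|R|=1$ and $v(W)\le f(t)-2\lambda\le-\gamma$. Equality requires that $d$ is even and $t=D$.

Otherwise $|R|=2$. If an end has positive weight, it has degree at most $1$ in $M$. Then Proposition \ref{core}(b) gives $v(W)\le2(d-2)\eps-2\lambda<-\gamma$. If neither end has positive weight, Proposition \ref{core}(a) gives $v(W)\le2\eta-2\lambda=-\gamma$. Equality requires $M\cong K$ and no bundles, so $W\cong K$.

\medskip
This proves the inequality. If equality holds and $W\not\cong K$, then $W$ is assembled from its components in one of the ways used in Definition \ref{cand}. Equality in \eqref{decomp} forces the components to be mutually isomorphic and, by induction, standard. It also forces links to have type II. So $W$ is standard. The converse is Lemma \ref{values}.
\end{proof}

\begin{proof}[Proof of part (1)]
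Deleting an edge of $G$ leaves one appendage of type III or two of type I. Since $2\alpha>\gamma$, at most $e^{-\gamma}\rho^{\,n}=(D!)^2\rho^{\,n-2d}$ automorphisms fix both ends of that edge. There are $dn$ ordered edges.
\end{proof}

\subsection{The sharp constant}

\begin{proof}[Proof of part (2)]
By \eqref{threeconn} we may assume that $G$ is not $3$-edge-connected. In view of Lemma \ref{values}, we must show that $v(G)\le\log c_d$, with equality only for the $G_i$.

Identify each $3$-class to a point, discarding the edges inside it. By Lemma \ref{tripod}, each vertex of the quotient has degree at most $2$ in each block. So every block is an edge or a cycle; this is the familiar cactus of small cuts (compare \cite{Di}). By taking the centre of the block tree, we see that $\Aut G$ preserves a block or a $3$-class.

We shall use twice that the two sides of a two-edge cut cannot both have type II, since $G$ is simple.

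\medskip
\textbf{Case 1: a block is preserved.} If it is an edge, then $d$ is odd and $v(G)\le\log2-2\alpha<\log c_d$. If it is a cycle of length $N\ge2$, then $G$ is a ring of $N$ appendages of type II or III. The group acts on the ring through a dihedral group of order $2N$. For $N=2$ we get $v(G)\le\log4-\beta-\gamma$. For $N\ge3$ we get
\[
v(G)\le\log2N-N\beta\le\log6-3\beta,
\]
since $\beta>\tau-2D\eps>\frac13$. Both bounds are below $\log c_d$. For odd $d$ this follows from $\gamma>\beta>\alpha$ and $d\geq 5$. For even $d$ it follows from $\gamma\le2\beta$.

\medskip
In the remaining cases, a $3$-class $Z$ is preserved and $G-Z$ is not empty.

\medskip
\textbf{Case 2: $|Z|=1$, or $d$ is even and $|Z|=2$.} Choose an edge from $Z$ to a component $W$ of $G-Z$. If $d$ is odd, choose $W$ to be a branch; one exists by parity. Both $W$ and $G-W$ are appendages, and the stabilizer of the edge fixes all their ends. The edge has at most $d|Z|$ images. So Theorem A gives
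\[
v(G)\le\log d-2\alpha\quad(d\text{ odd}),\qquad v(G)\le\log(d|Z|)-\beta-\gamma\quad(d\text{ even}).
\]
If $v(G)=\log c_d$, then all edges at $Z$ lie in one orbit and $W$ is standard. For even $d$ we must also have $|Z|=2$. The components are then links, so $G-W$ has type III and $W$ has type II. In either case $G$ is some $G_i$.

\medskip
\textbf{Case 3: $d$ is odd and $|Z|=2$.} Let there be $t\le d$ links. By \eqref{decomp}, $v(G)\le\log2-2\lambda+f(t)$. Here $f(t)\le0$ for $t<d$, and $f(d)=\log d-\tau-2d\eps$. Since $\tau>\log2$, in both cases $v(G)<\log d-2\lambda-2D\eps=\log c_d$.

\medskip
\textbf{Case 4: $|Z|\ge3$, and there is a decorated vertex or a large bundle.} All weights are negative by Lemma \ref{wts}. The corresponding vertex of $M$ has degree less than $d$; take it as the root. If it has $N$ images, then $\Sigma<-N\kappa$. Propositions \ref{reduction} and \ref{core}(b) give
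\[
v(G)+\lambda<\log N-N\kappa\le-1-\log\kappa .
\]
For odd $d$ the right side is below $0.39$, while $\log c_d+\lambda=\log d-\tau-d\eps>\log2-0.152$. For even $d$ it is below $1.31$, while $\log c_d+\lambda>\log2d-\nu\ge\log4$. So $v(G)<\log c_d$.

\medskip
\textbf{Case 5: $|Z|\ge3$, and all components are links in small bundles.} Choose a bundle, of size $t$, joining $y$ and $z$, and let it have $N$ images. Delete one edge $yz$ from $M_0$ and take $y,z$ as roots. No vertex is charged. By \eqref{decomp} and Proposition \ref{core}(a),
\[
v(G)\le\log2N-\gamma+Nf(t).
\]
Now apply Lemma \ref{wts}(c). For even $d$,
\[
\log N+Nf(t)\le\log5-1<\log2\le\log d-\beta,
\]
so $v(G)<\log c_d$. For odd $d$ we have $\log N+Nf(t)<0$, so
\[
v(G)<\log2-\gamma=\log2+2D^2\eps-2\alpha<\log d-2\alpha
\]
by Lemma \ref{num}(a),(b).
\end{proof}

\subsection{Graphs near the bound}

\begin{proof}[Proof of Theorem B]
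The \emph{defect} of an appendage $W$ is $-v(W)$ minus its cost. Its \emph{local defect} $\delta(W)$ is its defect minus the sum of the defects of the components of $W-Z$. Inequality \eqref{decomp} remains true if the defects of the components are subtracted on the right. So the proof of Theorem A shows that $\delta(W)\ge0$. With Proposition \ref{core}(d), it also shows that $\delta(W)\ge\frac12\zeta|Z|-O(1)$.

The number $\delta(W)$ is determined by $|Z|$, the types of the components, and the index in $\Aut W$ of the product of their groups. For bounded $|Z|$ there are finitely many possibilities for these. Hence there is a constant $\zeta_1>0$ such that
\[
\delta(W)=0\qquad\text{or}\qquad\delta(W)\ge\zeta_1|Z| .
\]
Suppose that $W$ is not standard and $\delta(W)=0$. The analysis of equality shows that $|Z|\le2$ and that the components are mutually isomorphic and not standard. There are at least two components, unless $d=4$ and $W$ has type II. In that case the single component has type III.

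Now decompose a nonstandard appendage of defect $x$ repeatedly, stopping at standard pieces. The nonstandard pieces form a rooted tree, and their local defects add up to $x$. The nodes with $\delta>0$ have $O(x)$ core vertices in all, and they include every leaf. Every other node has at least two children, or has a single child which has $\delta>0$ or at least two children. So the cores of all the nodes have $O(x)$ vertices together, and there are $O(x)$ standard pieces. Each $B_i$ consists of $O(1)$ vertices and at most $D$ copies of $A_{i-1}$. Thus every appendage of defect $x$ has the required form, with $O(x+1)$ pieces.

Finally, consider $G$. If it is $3$-edge-connected, then $n=O(\Delta)$ by \eqref{threeconn}. Otherwise use the invariant block or class from the proof of part (2). Let $L$ be the number of vertices of that block of the quotient, or of that class. Let $x$ be the sum of the defects of the $O(L)$ appendages around it. Keeping the defects in Cases 1--5, and using Proposition \ref{core}(d) in Cases 4 and 5, we get
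\[
-\Delta\le v(G)\le O(1)+\log L-\zeta_2L-x
\]
for a constant $\zeta_2>0$. So $L$ and $x$ are $O(\Delta)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of part (3)]
For the upper bound, apply Theorem B to a graph with $a_d(n)$ automorphisms, taking $\Delta=\max(1,-v(G))$. For even $d$ it gives $l(n)=O(\Delta)$ directly. For odd $d$, genus is additive across bridges. So $2g$ is a sum of $O(\Delta)$ powers of $D$ and a nonnegative integer of size $O(\Delta)$. Digit sums are subadditive, so again $l(n)=O(\Delta)$. Together with part (2), this gives the upper bound.

For the lower bound, it is enough to build a graph of order $n$ from $O(l(n))$ copies of graphs $A_i$ and $O(l(n))$ further vertices. By Lemma \ref{values}, the automorphisms acting inside the copies then number at least $\rho^{\,n}e^{-O(l(n))}$.

Let $d$ be even, and write $n$ as a sum of $l(n)$ terms $1$ or $n_i$. We may replace $n_{i+1}$ by $\binom D2$ terms $n_i$ and $D$ ones, or $n_0$ by $D^2$ ones. After at most two such replacements, the number $n'$ of ones exceeds $d$. Take a connected $d$-regular circulant graph on $n'$ vertices. Subdivide one edge once for each term $n_i$, and identify the new vertex with the end of a copy of $A_i$.

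Let $d$ be odd. Write $2g=2g'+\sum_{j=1}^sD^{e_j}$, with $e_j\ge3$, $0\le2g'<D^3$ and $s\le l(n)$. If $n$ is large, we may split a bounded number of powers into smaller ones to make $s$ exceed any given constant. Put $n'=n-\sum_j|A_{e_j-3}|$. Then $(d-2)n'=2g'-2+s$, so $n'$ is large and $n'=O(l(n))$. Take a path on $n'$ vertices and add $g'$ disjoint chords. Its degrees fall short of $d$ by a total of $dn'-2(n'-1+g')=s$. Attaching the $s$ appendages $A_{e_j-3}$ by bridges gives the required graph.
\end{proof}

\end{document}
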